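# Optimal Unweighted Random-Order Contention Resolution for Matchings in General Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of a graph are active independently, with probabilities that form a fractional matching $x$, and are revealed in uniformly random order. No online algorithm can guarantee a matching of expected size more than half of $\sum_e x_e$, and this factor is known to be approached as all probabilities tend to zero. For general graphs and arbitrary probabilities, the best published factor is $0.474$.

We close this gap: the greedy algorithm attains $1/2$ on every simple graph and every fractional matching. Our bound has a surplus, which shows that near-extremal instances must have almost all their mass on small edges. As a consequence, choosing the order improves on the random-order optimum by an absolute constant. The method also gives every individual edge a guarantee of $1/2-0.4\max_e x_e$ when all edge values are at most $1/5$. We do not obtain a per-edge guarantee of $1/2$ for arbitrary probabilities.

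## 1 Introduction

A platform that pairs workers with jobs usually learns whether a pair is viable only by making an offer, and an accepted offer is binding. Pollner, Roghani, Saberi and Wajc [PRSW22] approach such markets by solving a linear program and then making the offers in random order. The loss in this rounding step is governed by a selection problem on random graphs, whose unweighted form is the following.

**The Random-Order Matching Problem.** The input is a finite simple graph $G=(V,E)$ and a point $x$ of
$$\mathcal P(G):=\Big\{x\in\mathbb R_{\ge0}^E \;\Big|\; d_v:=\sum_{e\ni v}x_e\le 1\ \ \forall v\in V\Big\}.$$
Each edge $e$ is *active* independently with probability $x_e$. The edges reveal their states in uniformly random order, and each active edge must be accepted or discarded on the spot. The accepted edges must form a matching $\mu$. We compare $\mathbb E|\mu|$ with $\sum_e x_e$.

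The simplest algorithm is **Greedy**, which accepts an active edge whenever both endpoints are free. Dyer, Frieze and Pittel [DFP93] showed that on Erdős–Rényi graphs of average degree one it matches half of the vertices asymptotically. MacRury, Ma and Grammel [MMG25] showed that on $K_{n,n}$ with $x\equiv 1/n$, every online algorithm has $\mathbb E|\mu|\le n/2+o(n)$.

Could some other instance be harder? Large edge values and short odd cycles make the endpoints of an edge dependent, and existing analyses lose a constant factor to this dependence. We show that no instance is harder.

### 1.1 Background: Contention Resolution Schemes

Contention resolution schemes were introduced in [CVZ14], and their online versions in [FSZ16, AW18, LS18].

**Definition 1.1.** An online algorithm for the problem above is a *random-order online contention resolution scheme (RO-OCRS)*. It is *$c$-balanced* if $\Pr[e\in\mu]\ge c\,x_e$ for every edge $e$. It is *$c$-balanced on average* if $\mathbb E|\mu|\ge c\sum_e x_e$. A *chosen-order* scheme may also decide the order in which edges are revealed.

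Balancedness corresponds to arbitrary edge weights, and balancedness on average to unit weights. For general graphs, the balancedness of RO-OCRSes has been raised from $0.432$ [BGMS21] to $0.45$ [PRSW22] and then to $0.474$ [MMG25]. We know of no better published bound for general graphs in the unweighted case.

Ma, MacRury and Nuti [MMN24] obtained $1/2-o(1)$ in the *vanishing regime* $\max_e x_e\to0$. They observe that this regime is the worst case in several related problems.

### 1.2 Our Contributions

**The optimal unweighted guarantee.** Our main result is that Greedy is optimal in the worst case, without attenuation and without any knowledge of $G$ or $x$.

> **Theorem 1.2.** For every simple graph $G$ and every $x\in\mathcal P(G)$, Greedy satisfies
> $$\mathbb E|\mu|\;\ge\;\frac12\sum_{e}x_e\;+\;0.04\sum_e x_e^2\;+\;0.035\sum_v d_v(1-d_v).$$
> In particular, Greedy is $\frac12$-balanced on average.

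By the upper bound of [MMG25], no online algorithm can improve the constant $1/2$. The two extra terms show that Greedy comes close to $1/2$ only when almost all the mass lies on small edges between almost saturated vertices. By contrast, its per-edge guarantee is only $1/3$ [BZ22].

**Smaller loads.** The proof also gives the exact guarantee of Greedy at every load below one. The Erdős–Rényi graph of average degree $b$ shows that the following bound is tight [DFP93].

> **Theorem 1.3.** If $b\in(0,1]$ and $x\in b\cdot\mathcal P(G)$, then Greedy satisfies $\mathbb E|\mu|\ge\frac1{1+b}\sum_e x_e$.

**Choosing the order.** Pollner et al. ask whether a non-uniform order can help. For unweighted contention resolution, the surplus in Theorem 1.2 extends the positive answer of [MMN24] from vanishing edge values to all edge values.

> **Corollary 1.4.** There is an absolute constant $\delta>0$ and a chosen-order scheme that is $(\frac12+\delta)$-balanced on average on all simple graphs.

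**Individual edges.** Finally, we obtain an explicit linear rate for the per-edge result of [MMN24].

> **Theorem 1.5.** For $0<\varepsilon\le1/5$, there is a $(\frac12-0.4\,\varepsilon)$-balanced RO-OCRS for all instances with $\max_e x_e\le\varepsilon$. It runs in time polynomial in the input size and $1/\varepsilon$.

These results fall short of a $\frac12$-balanced RO-OCRS for all graphs. Section 5 describes the obstacle.

### 1.3 Techniques

The analyses of [PRSW22, MMG25] certify that an edge is free by examining a bounded neighborhood of it. The analysis of [MMN24] replaces the graph by a Galton–Watson tree, which is accurate only in the vanishing regime. We instead bound the growth rate of the matching in terms of its own past size.

Fix an edge $uv$ and run Greedy on $G-u-v$. The edge is free on arrival unless an earlier active edge at $u$ or $v$ reached a vertex that was still free in this run. Given the run, the probability of avoiding this is a *convex* function of how long the neighbors stay free. Jensen's inequality therefore reduces the problem to single-vertex probabilities, whatever the correlations are. Averaged over all edges, these probabilities are essentially determined by the expected size of the matching. This gives a scalar integro-differential inequality, whose extremal solution is the Erdős–Rényi curve $t/(1+t)$.

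Deleting $u$ and $v$ makes some neighbors more likely to be free, at a cost of order $\sum_e x_e^2$. There is also a gain of the same order, because an edge cannot block itself. Most of the work goes into showing that the gain is larger.

Several ingredients are borrowed. Vertex-deletion recursions are the basis of the cavity method for matchings; see [BLS13]. Comparing two greedy runs along an alternating path goes back to [KVV90]. Counting paths with increasing arrival times is an idea of Nguyen and Onak [NO08]. The phantom edges in Section 2.1 follow [MMG25].

### 1.4 Further related work

**Offline contention resolution.** The work of Karp and Sipser [KS81] limits offline schemes to $0.544$. Nuti and Vondrák [NV23] attain this value in the vanishing regime. In analogy with van der Waerden's conjecture, they conjectured that the uniform matrix minimizes the expected maximum matching size among doubly stochastic matrices. Theorem 1.2 is an asymptotic statement of this kind for random-order online matching, and it does not require bipartiteness.

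**Other online models.** See [ANN26] for adversarial edge arrivals, [MM24] for random vertex arrivals and [MNV26] for matchoids. For sequential pricing on bipartite graphs, [DGM26] improves the approximation ratios of [PRSW22].

## 2 The Analytic Template Via Vertex Deletion

Give each edge an independent uniform arrival time in $[0,1]$. Let $\tau_e$ be this time if $e$ is active, and $\infty$ otherwise. The $\tau_e$ are independent, and $\Pr[\tau_e\le t]=x_et$ for $t\in[0,1]$. Almost surely the finite values are distinct.

> **Algorithm 1: Greedy**
>
> 1. For each edge $e$ with $\tau_e<\infty$, in increasing order of $\tau_e$:
> 2. if both endpoints of $e$ are free, add $e$ to $\mu$.

We run Greedy on induced subgraphs using the same variables $\tau_e$. Put $x_{uv}=0$ when $uv\notin E$, including when $u=v$. The matrix $X=(x_{uv})$ is symmetric and nonnegative with row sums at most one, so its operator norm is at most one. For $s,t\in[0,1)$ we use the following notation.

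- $p_w(s)$ is the probability that $w$ is free at time $s$ in the run on $G$.
- $p_w^{uv}(s)$ is the same probability in the run on $G-u-v$.
- $A_e(t):=\Pr[e\in\mu\mid\tau_e=t]$. Thus $e$ is matched by time $t$ with probability $x_e\int_0^tA_e$.
- $r_{uw}(s):=x_{uw}/(1-s\,x_{uw})$.

**Lemma 2.1.** *For every edge $e=uv$,*
$$A_e(t)\ge\exp\Big(-\int_0^t\lambda_e(s)\,ds\Big),\qquad\text{where}\quad\lambda_e(s):=\sum_{w\ne u,v}\big(r_{uw}(s)+r_{vw}(s)\big)\,p_w^{uv}(s).$$

*Proof.* Let $H=G-u-v$. Let $T_w$ be the time at which $w$ is matched in the run on $H$, with $T_w=\infty$ if it never is. Call an edge $f$ between $\{u,v\}$ and a vertex $w\in H$ *blocking* if $\tau_f<\min(t,T_w)$.

Suppose that $\tau_e=t$ and no edge is blocking. By induction on the arrivals, the runs on $G$ and $H$ accept the same edges before time $t$. Indeed, an edge of $H$ is treated identically in both runs, and an edge from $\{u,v\}$ to $w\in H$ finds $w$ already matched. Hence $u$ and $v$ are free at time $t$, and $e$ is accepted.

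Given the run on $H$, the edges between $\{u,v\}$ and $H$ are still independent. Such an edge $f$, with endpoint $w\in H$, is non-blocking with probability
$$1-x_f\min(t,T_w)=\exp\Big(-\int_0^t r_f(s)\,\mathbb 1[T_w>s]\,ds\Big).$$
Multiply over $f$, take the expectation over the run on $H$, and apply Jensen's inequality. ∎

The next lemma bounds the effect of deleting two vertices. Let
$$K(s):=\sinh(sX)-sX=\sum_{k=3,5,7,\dots}\frac{s^k}{k!}X^k .$$

**Lemma 2.2.** *For distinct vertices $u,v,w$,*
$$p_w^{uv}(s)-p_w(s)\;\le\; s\,(x_{uw}+x_{vw})\,p_w^{uv}(s)+K_{uw}(s)+K_{vw}(s).$$

*Proof.* Again let $H=G-u-v$. Call a vertex of $H$ *late at time $t$* if it is matched at time $t$ in $G$ but is still free after time $t$ in $H$. The left-hand side is at most the probability that, at time $s$, the vertex $w$ is free in $H$ and matched in $G$. On this event, $w$ is late at some time $t\le s$. Let $z$ be its partner in $G$.

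Suppose $z\notin\{u,v\}$. The run on $H$ rejected $zw$ although $w$ was free. So $z$ was matched in $H$ to some $z'$ at a time $t'<t$. The run on $G$ rejected $zz'$ although $z$ was free. So $z'$ was matched in $G$ at a time $t''<t'$. Thus $z'$ is late at time $t''$, and we can repeat the argument with $z'$.

The times strictly decrease, so we eventually reach $u$ or $v$. This gives a walk from $\{u,v\}$ to $w$ with an odd number $k$ of edges, whose values $\tau$ are strictly increasing and at most $s$. In particular its edges are distinct.

If $k=1$, then $\min(\tau_{uw},\tau_{vw})\le s$ and $w$ is free at time $s$ in $H$. These two events are independent, which gives the first term. For $k\ge3$, a fixed walk with distinct edges $f_1,\dots,f_k$ satisfies $\tau_{f_1}<\dots<\tau_{f_k}\le s$ with probability $\frac{s^k}{k!}\prod_i x_{f_i}$. Summing over walks gives the other two terms. ∎

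The last tool converts an error in the blocking rate into an error in the final guarantee. For $0\le s\le b\le1$, define the nonnegative weights
$$W_b(s):=\frac13\left(\frac{1+b}{(1+s)^2}-\frac{1+s}{(1+b)^2}\right),\qquad W(s):=W_1(s)=\frac{2}{3(1+s)^2}-\frac{1+s}{12}.$$

**Lemma 2.3.** *Let $\eta$ be continuous on $[0,1]$, and let $m$ be absolutely continuous with $m(0)=0$. Suppose that for almost every $t$,*
$$m'(t)\ge\exp\Big(-2\int_0^t\big(1-m(s)+\eta(s)\big)\,ds\Big).$$
*Then for every $b\in(0,1]$,*
$$m(b)\ge\frac b{1+b}-2\int_0^bW_b(s)\,\eta(s)\,ds.$$

*Proof.* Put $y(t)=m(t)-\frac t{1+t}$, so that $1-m(s)=\frac1{1+s}-y(s)$. The hypothesis and the inequality $e^z\ge1+z$ give
$$y'(t)\ge\frac1{(1+t)^2}\left(e^{2\int_0^t(y-\eta)}-1\right)\ge\frac2{(1+t)^2}\int_0^t(y-\eta).$$
Let
$$\omega(t)=\frac13\left(\frac{2(1+b)}{1+t}+\frac{(1+t)^2}{(1+b)^2}\right)>0.$$
Direct differentiation shows that $\omega'=-2W_b$ and $W_b(s)=\int_s^b\frac{\omega(t)}{(1+t)^2}\,dt$. Also $\omega(b)=1$ and $y(0)=0$. Exchanging the order of integration,
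$$y(b)=\int_0^b(\omega y'+\omega'y)\;\ge\;2\int_0^bW_b\,(y-\eta)-2\int_0^bW_b\,y\;=\;-2\int_0^bW_b\,\eta .\qquad∎$$

Our numerical estimates use only the moments $I_k:=\int_0^1s^kW(s)\,ds$, listed in Appendix A, and the bound
$$\sinh s-s\le(\sinh1-1)\,s^3\le s^3/5\qquad(0\le s\le1).\tag{1}$$

### 2.1 Warm-Up: A $(\frac12-0.4\varepsilon)$-balanced RO-OCRS

*Proof of Theorem 1.5.* We first reduce to the case where $d_v=1$ for all $v$. Take $N=\lceil1/\varepsilon\rceil+1$ disjoint copies of $(G,x)$. For each vertex $v$, join its $N$ copies by a clique with edge values $(1-d_v)/(N-1)\le\varepsilon$. The new graph is simple and all its degrees equal one.

The scheme treats one copy as real and simulates all other edges. It assigns the order statistics of independent uniform variables to the real edges as arrival times. It then runs Greedy and outputs the real edges that are accepted.

So assume all degrees equal one, and let $m(t)=\min_e\int_0^tA_e$. Then $p_w(s)\le1-m(s)$ for every $w$. For $k\ge 1$, every entry of $X^k$ is at most $\varepsilon$. Lemma 2.2 therefore gives
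$$p_w^{uv}(s)\le1-m(s)+2\varepsilon\sinh s.$$
Moreover $r_{uw}\,p_w^{uv}\le x_{uw}\big(p_w^{uv}+\frac{\varepsilon s}{1-\varepsilon}\big)$. By (1) and $\varepsilon\le1/5$, every edge thus satisfies
$$\lambda_e(s)\le2\big(1-m(s)+\eta(s)\big),\qquad\eta(s):=\varepsilon\,(3.25\,s+0.4\,s^3).$$
By Lemma 2.1,
$$m(t)\ge\tilde m(t):=\int_0^t\exp\Big(-2\int_0^{t'}(1-m+\eta)\Big)\,dt'.$$
Since $m\ge\tilde m$, the function $\tilde m$ satisfies the hypothesis of Lemma 2.3. Hence
$$m(1)\ge\tfrac12-2\varepsilon\,(3.25\,I_1+0.4\,I_3)\ge\tfrac12-0.4\,\varepsilon.\qquad∎$$

### 2.2 Motivation for Averaging

The warm-up lets each endpoint of $e$ carry a full unit of competing mass, although at most $1-x_e$ is present. This slack does little for a tiny edge whose neighbors are large. Summed over all edges, however, it has order $\sum_ex_e^2$. We will show that the total error from Lemma 2.2 has the same order, on every graph.

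The slack dominates at early times and the error at late times. Since $W$ decreases to zero, early times count for more, and this is enough to remove the loss entirely.

## 3 Greedy in General Graphs: Reaching $\frac12$

### 3.1 Overview

Let
$$S:=\sum_ex_e,\qquad D:=\sum_vd_v(1-d_v),$$
and assume $S>0$. From now on, $m(t)$ denotes the expected number of edges matched by time $t$, divided by $S$. Thus
$$m'(t)=\sum_e\frac{x_e}SA_e(t),\qquad 2S\,m(t)=\sum_w\big(1-p_w(t)\big).\tag{2}$$

Sums over $u,w$ range over ordered pairs of distinct vertices, and sums over $u,v,w$ range over ordered triples of distinct vertices. We often omit the argument $s$. By Lemma 2.1 and a second use of Jensen's inequality,
$$m'(t)\ge\exp\Big(-\frac1S\int_0^tL(s)\,ds\Big),\qquad L:=\sum_ex_e\lambda_e=\sum_{u,v,w}x_{uv}\,r_{uw}\,p_w^{uv}.\tag{3}$$
Split $L=L_0+L_1$, where
$$L_0:=\sum_{u,v,w}x_{uv}\,r_{uw}\,p_w,\qquad L_1:=\sum_{u,v,w}x_{uv}\,r_{uw}\,(p_w^{uv}-p_w).$$

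The first lemma relates $L_0$ to the size of the matching and extracts the gain.

**Lemma 3.1.** *For $s\in[0,1)$,*
$$L_0(s)\le2S\big(1-m(s)\big)-(1-2s)\,D-\sum_{u,w}x_{uw}^2\,(1-s)^2(1+s\,x_{uw}).$$

The second bounds the cost of deleting two vertices. Let
$$c=c(s):=\int_0^s(1-t)^2\,dt=s-s^2+\tfrac13s^3.$$

**Lemma 3.2.** *For $s\in[0,1)$,*
$$L_1(s)\le2s^2D+\sum_{u,w}x_{uw}^2\Big[2s\big(1-(1-s)x_{uw}\big)\big(1-c+2c\,x_{uw}\big)+\tfrac12s^3\Big].$$

We prove these in Sections 3.2 and 3.3, and combine them in Section 3.4.

### 3.2 Upper Bounding $L_0$

*Proof of Lemma 3.1.* Summing over $v$ gives $L_0=\sum_{u,w}r_{uw}(d_u-x_{uw})\,p_w$. Writing $x=x_{uw}$,
$$r_{uw}(d_u-x)=x\,d_u-\frac{x^2(1-s\,d_u)}{1-sx}\le x\,d_u-x^2(1-s)(1+sx).$$
A vertex matched by time $s$ has an incident edge with $\tau\le s$, so $1-p_w\le s\,d_w\le s$. Therefore
$$L_0\le\sum_{u,w}x_{uw}d_u\,p_w-\sum_{u,w}x_{uw}^2(1-s)^2(1+s\,x_{uw}).$$

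It remains to bound the first sum. By (2) and $2S=\sum_ud_u$,
$$\sum_{u,w}x_{uw}d_u\,p_w-2S(1-m)=-D+\sum_w(1-p_w)\Big(1-\sum_ux_{uw}d_u\Big).$$
The last factor equals $(1-d_w)+\sum_ux_{uw}(1-d_u)$, which is nonnegative. Using $1-p_w\le s\,d_w$ again, the sum on the right is at most
$$s\sum_wd_w(1-d_w)+s\sum_{u,w}x_{uw}(1-d_u)=2sD.\qquad∎$$

### 3.3 Upper Bounding $L_1$

By Lemma 2.2, $L_1\le L_{\rm short}+L_{\rm long}$, where
$$L_{\rm short}:=s\sum_{u,v,w}x_{uv}\,r_{uw}\,(x_{uw}+x_{vw})\,p_w^{uv},\qquad L_{\rm long}:=\sum_{u,v,w}x_{uv}\,r_{uw}\,(K_{uw}+K_{vw}).$$
The terms of $L_{\rm short}$ containing $x_{vw}$ come from triangles. The following rearrangement inequality charges them to single edges.

**Fact 3.3.** *Let $\varphi$ be nondecreasing on $[0,1]$, and let $\beta_{uvw}=\beta_{vuw}\ge0$. Then*
$$\sum_{u,v,w}\beta_{uvw}\,\varphi(x_{uw})\,x_{vw}\le\sum_{u,v,w}\beta_{uvw}\,\varphi(x_{uw})\,x_{uw}.$$

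*Proof.* By symmetry in $u$ and $v$, the right side minus the left side equals
$$\frac12\sum_{u,v,w}\beta_{uvw}\big(\varphi(x_{uw})-\varphi(x_{vw})\big)(x_{uw}-x_{vw})\ge0.\qquad∎$$

We also need a rough upper bound on $p_w^{uv}$. It comes from the argument that Greedy is $\frac13$-balanced [BZ22, PRSW22].

**Fact 3.4.** $p_w^{uv}(s)\le1-c(s)\,(d_w-x_{uw}-x_{vw})$.

*Proof.* In $G-u-v$, an edge $wz$ with $\tau_{wz}=t$ is accepted if no other edge at $w$ or $z$ has $\tau<t$. At each endpoint this has probability at least $1-t$, and the two endpoints involve disjoint sets of edges. So $wz$ is matched by time $s$ with probability at least $c(s)\,x_{wz}$. These events are disjoint for different $z$, and we sum over $z\ne u,v$. ∎

*Proof of Lemma 3.2.* We bound the two parts separately.

**Short paths.** Apply Fact 3.3 with $\varphi(x)=x/(1-sx)$ and $\beta_{uvw}=x_{uv}p_w^{uv}$, and then apply Fact 3.4:
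$$
\begin{aligned}
L_{\rm short}&\le2s\sum_{u,v,w}x_{uv}\,r_{uw}\,x_{uw}\,p_w^{uv}\\
&\le2s\sum_{u,v,w}x_{uv}\,r_{uw}\,x_{uw}\big[1-c+c\,x_{uw}+c\,x_{vw}+c\,(1-d_w)\big].
\end{aligned}
$$
A second application of Fact 3.3, with $\varphi(x)=x^2/(1-sx)$ and $\beta_{uvw}=x_{uv}$, lets us replace $x_{vw}$ by $x_{uw}$ in the bracket. The bracket is then independent of $v$. With $x=x_{uw}$,
$$r_{uw}\sum_{v\ne w}x_{uv}\le\frac{x(1-x)}{1-sx}\le x\big(1-(1-s)x\big)\le x .$$
Here the middle inequality holds because $(1-sx)(1-(1-s)x)=1-x+s(1-s)x^2$. Hence
$$L_{\rm short}\le2s\sum_{u,w}x_{uw}^2\big(1-(1-s)x_{uw}\big)\big(1-c+2c\,x_{uw}\big)+2sc\sum_{u,w}x_{uw}^2(1-d_w).$$
Since $c\le s$ and $\sum_ux_{uw}^2\le d_w$, the last term is at most $2s^2D$.

**Long paths.** Put $a_{uvw}=x_{uv}/(1-s\,x_{uw})$, so that $x_{uv}r_{uw}=a_{uvw}x_{uw}$. For fixed $u,w$,
$$\sum_va_{uvw}\le\frac{1-x_{uw}}{1-s\,x_{uw}}\le1.$$
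In particular $a_{uvw}\le1$, so $a_{uvw}=x_{uv}+s\,x_{uw}a_{uvw}\le x_{uv}+x_{uw}$. For fixed $v,w$ this gives $\sum_ua_{uvw}\le2$.

Let $\|\cdot\|_F$ be the Frobenius norm. By the Cauchy–Schwarz inequality,
$$\sum_{u,v,w}a_{uvw}\,x_{uw}K_{uw}\le\|X\|_F\|K\|_F$$
and
$$\sum_{u,v,w}a_{uvw}\,x_{uw}K_{vw}\le\Big(\sum_{u,v,w}a_{uvw}x_{uw}^2\Big)^{1/2}\Big(\sum_{u,v,w}a_{uvw}K_{vw}^2\Big)^{1/2}\le\sqrt2\,\|X\|_F\|K\|_F .$$
As $X$ has operator norm at most one, $\|X^k\|_F\le\|X\|_F$ for all $k\ge1$. Thus $\|K\|_F\le(\sinh s-s)\|X\|_F$, and (1) gives
$$L_{\rm long}\le\frac{1+\sqrt2}5\,s^3\,\|X\|_F^2\le\frac{s^3}2\sum_{u,w}x_{uw}^2 .$$
Adding the two bounds proves the lemma. ∎

### 3.4 Reducing to three integrals

*Proof of Theorem 1.2.* Add the bounds of Lemmas 3.1 and 3.2. For a pair with $x_{uw}=x$, the coefficient of $-x_{uw}^2$ is
$$(1-s)^2(1+sx)-2s\big(1-(1-s)x\big)(1-c+2cx)-\tfrac12s^3=R_0(s)+x\,R_1(s)+4s(1-s)c\,x^2 .$$
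The coefficient of $-D$ is $R_2(s)$. Here
$$
\begin{aligned}
R_0(s)&=1-4s+3s^2-\tfrac52s^3+\tfrac23s^4,\\
R_1(s)&=3s-10s^2+9s^3-4s^4+\tfrac23s^5,\\
R_2(s)&=1-2s-2s^2 .
\end{aligned}
$$
The term in $x^2$ is nonnegative and may be dropped. Each edge corresponds to two ordered pairs. Therefore $L\le2S(1-m+\eta)$, where the polynomial $\eta$ is defined by
$$-2S\,\eta(s)=2R_0(s)\sum_ex_e^2+2R_1(s)\sum_ex_e^3+R_2(s)\,D .$$

By (3), the function $m$ satisfies the hypothesis of Lemma 2.3. For every $b\in(0,1]$ we obtain
$$S\,m(b)\ge\frac{b\,S}{1+b}+2\Big(\sum_ex_e^2\Big)\int_0^bW_bR_0+2\Big(\sum_ex_e^3\Big)\int_0^bW_bR_1+D\int_0^bW_bR_2 .\tag{4}$$
The integrals do not depend on the instance. We evaluate them for $b=1$ in Appendix A.

**Fact 3.5.** $\displaystyle\int_0^1WR_0>0.02,\qquad\int_0^1WR_1>0,\qquad\int_0^1WR_2>0.035.$

Since $\mathbb E|\mu|=S\,m(1)$, the theorem follows from (4) with $b=1$. ∎

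## 4 Smaller Loads and Chosen Orders

### 4.1 Analysis for Smaller Loads

*Proof of Theorem 1.3.* The case $b=1$ is contained in Theorem 1.2, so let $b<1$. Run Greedy on $x/b\in\mathcal P(G)$ and stop at time $b$. Each edge has $\tau_e\le b$ independently with probability $x_e$, and these edges come in uniformly random order. The stopped run therefore has the law of a full run on $x$.

Apply (4) to $x/b$. Its first term becomes $\frac1{1+b}\sum_e x_e$, so it suffices to show that $\int_0^bW_bR_i\ge0$ for $i=0,1,2$.

The functions $R_0$, $R_1/s$ and $R_2$ are positive at $0$, negative at $1$, and decreasing on $[0,1]$. Monotonicity is clear for $R_2$, and for the others
$$R_0'(s)\le-4+6s-4s^2<0,\qquad\big(R_1(s)/s\big)'=\tfrac13(2s-3)^3-1<0 .$$
So each $R_i$ is nonnegative up to some point $s_i\in(0,1)$ and nonpositive afterwards.

For $s\le b$, define
$$\rho(s):=\frac{W_b(s)}{W(s)}=\frac4{(1+b)^2}\left(1-\frac{8-(1+b)^3}{8-(1+s)^3}\right),$$
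and put $\rho(s)=0$ for $s>b$. This function is nonnegative and nonincreasing, so $(\rho(s)-\rho(s_i))R_i(s)\ge0$ for all $s$. By Fact 3.5,
$$\int_0^bW_bR_i=\int_0^1\rho\,WR_i\ge\rho(s_i)\int_0^1WR_i\ge0.\qquad∎$$

### 4.2 Analysis for Chosen Orders

We use the following result of Ma, MacRury and Nuti [MMN24]. There is a chosen-order scheme for simple graphs that is $\big(1-\ln(2-1/e)-f(\max_ex_e)\big)$-balanced, where $f(\varepsilon)\to0$ as $\varepsilon\to0$.

*Proof of Corollary 1.4.* Since $1-\ln(2-1/e)>0.51$, there is an absolute constant $\varepsilon_0\in(0,1)$ such that their scheme is $0.509$-balanced whenever $\max_ex_e\le\varepsilon_0$. Call an edge *large* if $x_e>\varepsilon_0$.

If the large edges have total value at most $0.01\,S$, discard them and run the scheme of [MMN24]. This gives $\mathbb E|\mu|\ge0.509\cdot0.99\,S>0.503\,S$.

Otherwise $\sum_ex_e^2\ge0.01\,\varepsilon_0S$. By Theorem 1.2, Greedy in random order then gives $\mathbb E|\mu|\ge(\frac12+0.0004\,\varepsilon_0)S$. So we may take $\delta=0.0004\,\varepsilon_0$. ∎

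## 5 Discussion

We have determined the optimal guarantee for unweighted random-order contention resolution in general graphs. It equals $1/2$, and Greedy attains it.

The main remaining question is whether every graph admits a $\frac12$-balanced RO-OCRS. By LP duality [LS18], a counterexample would come with edge weights for which no online algorithm collects half of the fractional value. Theorem 1.2 applies to every subgraph, so such weights must take at least two distinct positive values.

The obstacle to extending our proof is that the gain and the loss fall on different edges. The gain in Lemma 3.1 goes to large edges. The loss in Lemma 3.2 also falls on tiny edges, especially those whose endpoints share large-edge neighbors. A per-edge scheme would have to transfer the surplus, perhaps by ignoring large edges that arrive early. We have not been able to analyze such a transfer without loss.

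A second question is whether the constant in Corollary 1.4 can be raised to $1-\ln(2-1/e)$, which would match the upper bound of [MMN24].

## A Omitted Proofs of Section 3

*Proof of Fact 3.5.* Substituting $z=1+s$ gives
$$I_k=\frac23\int_1^2\frac{(z-1)^k}{z^2}\,dz-\frac1{12}\Big(\frac1{k+1}+\frac1{k+2}\Big).$$
Expanding the numerator yields the following values. The decimals are accurate to within $10^{-6}$.

| $k$ | $I_k$ | decimal value |
|---|---|---|
| 0 | $5/24$ | $0.208333$ |
| 1 | $\frac23\ln2-\frac{29}{72}$ | $0.059320$ |
| 2 | $\frac{137}{144}-\frac43\ln2$ | $0.027193$ |
| 3 | $2\ln2-\frac{329}{240}$ | $0.015461$ |
| 4 | $\frac{223}{120}-\frac83\ln2$ | $0.009941$ |
| 5 | $\frac{10}3\ln2-\frac{129}{56}$ | $0.006919$ |

Consequently,
$$
\begin{aligned}
\int_0^1WR_0&=I_0-4I_1+3I_2-\tfrac52I_3+\tfrac23I_4=\tfrac{4483}{480}-\tfrac{121}9\ln2>0.0205,\\
\int_0^1WR_1&=3I_1-10I_2+9I_3-4I_4+\tfrac23I_5>0.009,\\
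\int_0^1WR_2&=I_0-2I_1-2I_2=\tfrac43\ln2-\tfrac89>0.0353 .\qquad∎
\end{aligned}
$$
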